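\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dc}{d_{\rm c}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title{The multivariate normal approximation of the maximum likelihood estimator over convex sets, with optimal dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

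\begin{document}
\maketitle

\begin{abstract}
We bound the error in the normal approximation of a $d$-dimensional maximum likelihood estimator (MLE), uniformly over convex sets, for $n$ independent observations whose distributions may differ. Under fourth-moment conditions the bound is of order $d/\sqrt n$, with no logarithmic factor. Linear regression with unknown variance shows that this order is optimal. No closed form of the MLE is needed. The main tool is a Berry--Esseen inequality for nonlinear statistics in which the remainder carries no dimensional factor.
\end{abstract}

\section{Introduction}

Confidence regions based on the maximum likelihood estimator (MLE) are usually calibrated by its normal limit. When the number $d$ of parameters is large, it matters how large the sample size $n$ must be for this calibration to be accurate. The existing bounds fall into two groups, according to the distance used.

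The first group works with smooth or Lipschitz test functions. \citet{AR} treat a scalar parameter. \citet{A18}, which is our starting point, treats a vector parameter and independent but not necessarily identically distributed (i.n.i.d.) data. Its main theorem concerns test functions with three bounded derivatives, involves second and fourth moments of the MLE, and has order $d^6/\sqrt n$ by the count given there. Wasserstein bounds are due to \citet{AG} and \citet{BF}. Converting such results into statements about probabilities of sets loses the rate $n^{-1/2}$.

The second group treats probabilities directly, as \citet{Pinelis} does for a scalar MLE. For vectors, the usual metric is the convex distance
\[
\dc(U,V)=\sup\{|\Prob(U\in A)-\Prob(V\in A)|:A\subset\R^d\text{ convex and Borel}\}.
\]
For sums of independent vectors, the bounds of \citet{Bentkus} and \citet{FK} contain a factor $d^{1/4}$. \citet{Ling} and \citet{Zhilova} have recently removed it, and the latter obtains the sharp order $d/\sqrt n$ under fourth moments. The MLE, however, is a sum plus a nonlinear remainder. Extending \citet{CS}, \citet{SZ} obtain the order $d^{9/4}/\sqrt n$ for M-estimators. The improved inequality of \citet{CYZ} gives $d^{3/2}(1+\log d)/\sqrt n$ for a remainder of the size met here; see Remark~\ref{rem:nonlinear}. For generalised linear models, \citet{CD} reach the range $d=o(n^{2/5})$. This range is a natural barrier. The remainder typically has length $d/\sqrt n$, and a convex set can have Gaussian perimeter of order $d^{1/4}$ \citep{Nazarov}, so an argument which uses only the length of the remainder stops at $d^{5/4}/\sqrt n$.

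In this paper we obtain the order $d/\sqrt n$ for the MLE from i.n.i.d.\ data, and we show that it cannot be improved. The approximation therefore holds throughout the range $d=o(\sqrt n)$.

We use the following notation. The Euclidean norm and inner product of vectors, matrices and tensors are $|\cdot|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|$ is the operator norm. The vectors $Z$ and $G$ have the standard normal law $\gamma$ on $\R^d$ and are independent of everything else. A prime denotes an independent copy. The letters $C$ and $c$ stand for positive absolute constants, which may change from line to line.

Let $X_1,\dots,X_n$ be independent, with density (or mass) functions $f_i(\cdot|\theta_0)$, where $\theta_0$ lies in an open set $\Theta\subset\R^d$. The average Fisher information $\bar I_n=n^{-1}\sum_i{\rm Cov}[\nabla\log f_i(X_i|\theta_0)]$ is assumed positive definite. In the standardised parameter $u$, write
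\[
\ell_i(u)=\log f_i\bigl(X_i\,|\,\theta_0+(n\bar I_n)^{-1/2}u\bigr),\qquad \ell=\sum_i\ell_i,\qquad \xi_i=\nabla\ell_i(0),
\]
so that $\sum_i{\rm Cov}[\xi_i]=I$. Fix $r>0$ such that the ball $B_r=\{|u|\le r\}$ corresponds to a subset of $\Theta$. The regularity conditions are:
\begin{itemize}
\item[(C1)] each $\ell_i$ is twice continuously differentiable on a neighbourhood of $B_r$;
\item[(C2)] $\E\xi_i=0$, $\E|\xi_i|^4<\infty$ and $\E\nabla^2\ell(0)=-I$;
\item[(C3)] there are integrable positive semidefinite matrices $Q_i=Q_i(X_i)$ such that $|\nabla^2\ell_i(u)v|^2\le v\tp Q_iv$ for all $u\in B_r$ and $v\in\R^d$;
\item[(C4)] there is a random variable $M$ with $\E M^4<\infty$ such that $\|\nabla^2\ell(u)-\nabla^2\ell(0)\|\le M|u|$ for all $u\in B_r$.
\end{itemize}
Let $\hat\theta_n$ be an estimator which maximises the likelihood whenever a maximiser exists. The object of study is
\[
T_n=\sqrt n\,\bar I_n^{1/2}(\hat\theta_n-\theta_0).
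\]
Local conditions cannot exclude a distant global maximum, and we account for this by a number $p_n$. We set $p_n=0$ if, almost surely, any strict local maximiser of the likelihood is its only global maximiser. This covers every concave log-likelihood. Otherwise, $p_n$ is the probability that no maximiser exists or $|T_n|>r$.

Section~\ref{sec:mle} states the main result, Theorem~\ref{thm:main}, outlines its proof, and gives applications and the lower bound. Section~\ref{sec:nonlinear} states the inequality for nonlinear statistics. The complete proofs are in Section~\ref{sec:proofs}, apart from those of two lemmas, which are in the Appendix.

\section{Bounds for multi-parameter models}\label{sec:mle}

\subsection{A general bound}

The fourth moments of the scores enter through
\begin{equation}\label{eq:K1}
\Lambda=\sum_i\E\bigl[|\xi_i'-\xi_i|^2(\xi_i'-\xi_i)(\xi_i'-\xi_i)\tp\bigr],\qquad K_1=d^{1/4}|\Lambda|^{1/2}.
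\end{equation}
This is a symmetrised form of the quantity in the Wasserstein bound of \citet{Bonis}. Since $\tr\Lambda\le\sqrt d\,|\Lambda|\le d\|\Lambda\|$, the Jensen and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:K1bounds}
\sum_i\E|\xi_i|^4\le\sum_i\E|\xi_i'-\xi_i|^4\le K_1^2\le d\|\Lambda\|\le16d^2\sup_{|v|=1}\sum_i\E(v\cdot\xi_i)^4 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume (C1)--(C4). With $K_1$ as in \eqref{eq:K1}, let
\[
K_2=d^{1/2}\Bigl\|\sum_i\E Q_i\Bigr\|^{1/2},\qquad K_3=d\,(\E M^4)^{1/4},\qquad
\cE=K_1+K_2+K_3+\frac d{r^2}+r^2\E M^2 .
\]
Then
\[
\dc(T_n,Z)\le C\cE+p_n .
\]
\end{theorem}

\begin{remark}\label{rem:main}
\textbf{(1)} In the models below, $\cE=\mathcal O(d/\sqrt n)$ for $r$ of order $n^{1/4}$.

\textbf{(2)} The quantity $\cE$ does not involve the MLE. If a maximiser exists almost surely, then $p_n\le\E|T_n|^2/r^2$ in all cases. For the above $r$, this is again $\mathcal O(d/\sqrt n)$ when $\E|T_n|^2=\mathcal O(d)$.

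\textbf{(3)} Smooth test functions are also covered. By \citet{FSWW}, the squared $2$-Wasserstein distance between $\sum_i\xi_i$ and $Z$ is at most $2\sum_i\E|\xi_i'-\xi_i|^4$; this form is recorded in Section~2.1 of \citet{Zhilova}. With \eqref{eq:K1bounds} and \eqref{eq:goal} below, it gives
\[
|\E h(T_n)-\E h(Z)|\le C\bigl(\sup|h|+{\rm Lip}(h)\bigr)(\cE+p_n).
\]
The test functions of \citet{A18} have ${\rm Lip}(h)=\mathcal O(\sqrt d)$. For them, the order $d^6/\sqrt n$ becomes $d^{3/2}/\sqrt n$ in the models below, and only one derivative of $h$ is used. Unlike that paper, we do not give numerical constants.
\end{remark}

\noindent\text{\emph{Outline of the proof.}} We modify the likelihood equation so that it is a contraction for every sample. Its solution has the form $\sum_i\xi_i+D$, and it equals $T_n$ outside an event of probability at most $C\cE+p_n$. Both the size of $D$ and its sensitivity to resampling are $\mathcal O(\cE)$, so the result follows from Theorem~\ref{thm:nonlinear}.

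Most of the work lies in that theorem. After a reduction to random signs, Stein's method and a weak-type inequality give a total variation bound once a little Gaussian noise has been added. The noise is then removed using convexity. Its length is about $\sqrt d$ times its coordinatewise standard deviation. We avoid paying this factor by showing that the statistic rarely falls near the sharp corners of a convex set.

\subsection{Regression models}

Suppose that $\log f_i(x|\theta)=\phi_i(x,A_i\theta)$, where the $A_i$ are fixed matrices with $d$ columns. Suppose also that $\Theta$ contains every $\theta$ with $\max_i|A_i(\theta-\theta_0)|\le1$, and that $\phi_i(x,\cdot)$ is three times continuously differentiable near the closed unit ball centred at $A_i\theta_0$. Let $m_i$ be the largest operator norm of the second and third derivatives of $\phi_i(X_i,\cdot)$ on this ball.

\begin{corollary}\label{cor:reg}
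Assume (C2), and let $a,b\ge1$ be such that, for all $i$ and all unit vectors $v,w$,
\[
\E\bigl(w\cdot\nabla\phi_i(X_i,A_i\theta_0)\bigr)^4\le a^4,\qquad \E m_i^4\le a^4,\qquad \frac1n\sum_{j}|A_j\bar I_n^{-1/2}v|^4\le b^4 .
\]
Then, with $r^2=\sqrt n/(ab^3)$ in the definition of $p_n$,
\[
\dc(T_n,Z)\le Ca^2b^3\frac d{\sqrt n}+p_n .
\]
\end{corollary}

\begin{proof}
Put $V_i=A_i(n\bar I_n)^{-1/2}$, so that $\sum_i|V_iv|^4\le b^4/n$ for unit $v$. In particular $r\|V_i\|\le1$, and (C1) holds. By \eqref{eq:K1bounds}, $K_1\le4a^2b^2d/\sqrt n$. Condition (C3) holds with $Q_i=m_i^2|V_i|^2V_i\tp V_i$. Expanding $|V_i|^2$ over an orthonormal basis and using Cauchy--Schwarz gives $\sum_i|V_i|^2|V_iv|^2\le db^4/n$, whence $K_2\le ab^2d/\sqrt n$. By H\"older's inequality,
\[
\sum_im_i|V_iv|^2|V_iw|\le\Bigl(\sum_im_i^4\Bigr)^{1/4}(b^4/n)^{3/4}=:M
\]
for unit $v,w\in\R^d$. Thus (C4) holds with $(\E M^4)^{1/4}\le ab^3/\sqrt n$, and Theorem~\ref{thm:main} applies.
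\end{proof}

For logistic regression we may take $a=1$ and $p_n=0$, so that $\dc(T_n,Z)\le Cb^3d/\sqrt n$. For probit and Poisson regression, $p_n=0$ and $a$ depends only on $\max_i|A_i\theta_0|$.

\medskip
\noindent\textbf{Example: The linear model with unknown variance}

\smallskip
\noindent Let $X_i\sim{\rm N}(x_i\tp\beta,e^{s})$ and $\theta=(\beta,s)\in\R^{d-1}\times\R$, with true value $s_0=0$.

\begin{corollary}\label{cor:lower}
Whenever $2\le d\le\sqrt n/4$, there is a design $x_1,\dots,x_n$ for which Corollary~\ref{cor:reg} applies with $a,b\le C$ and $p_n=0$, and
\[
c\,\frac d{\sqrt n}\le\dc(T_n,Z)\le C\frac d{\sqrt n}.
\]
\end{corollary}

\begin{proof}
Let $\mathsf X$ be an $n\times(d-1)$ matrix of independent standard normal entries. Then $\E|n^{-1}\mathsf X\tp\mathsf X-I|^2=d(d-1)/n\le1/16$. Chevet's inequality \citep{Gordon} gives
\[
\E\sup_{|v|=1}\|\mathsf Xv\|_{\ell_4}\le(3n)^{1/4}+\sqrt d\le2n^{1/4}.
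\]
By Markov's inequality, some realisation has $\mathsf X\tp\mathsf X\succeq nI/2$ and $\sup_{|v|=1}\|\mathsf Xv\|_{\ell_4}\le4n^{1/4}$. Take its rows as the design. With $A_i\theta=(x_i\tp\beta,s)$ we have $\bar I_n={\rm diag}(n^{-1}\mathsf X\tp\mathsf X,1/2)$, so $b\le C$. The relevant derivatives of $\phi_i$ are bounded by $C(1+(X_i-x_i\tp\beta_0)^2)$, so $a\le C$. Almost surely the likelihood has exactly one stationary point, which is its maximiser, so $p_n=0$.

For the lower bound put $\nu=n-d+1$. The last coordinate of $T_n$ is distributed as $\sqrt{n/2}\,\log(\chi^2_\nu/n)$, and the median of $\chi_\nu^2$ is less than $\nu$ \citep{CR}. Testing the half-space in which this coordinate is nonpositive gives
\[
\dc(T_n,Z)\ge\Prob(\chi^2_\nu\le n)-\tfrac12\ge\Prob(\nu<\chi^2_\nu\le\nu+d-1).
\]
Here $d-1\le\sqrt\nu$, and by Stirling's formula the density of $\chi^2_\nu$ is at least $c/\sqrt\nu$ on $[\nu,\nu+\sqrt\nu]$.
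\end{proof}

\subsection{Special case: Identically distributed observations}

Taking $A_i=I$ in Corollary~\ref{cor:reg} covers i.i.d.\ models with no regression structure, with $b=\max\{1,\|\bar I_n^{-1/2}\|\}$. The condition on the score is used only to bound $K_1$. If it is replaced by $|\nabla\log f(X_1|\theta_0)|\le a\sqrt d$ almost surely, then $\|\Lambda\|\le8a^2b^2d/n$ and the conclusion is unchanged. If it is weakened to $\E|\nabla\log f(X_1|\theta_0)|^4\le a^4d^2$, as in \citet{SZ}, then $|\Lambda|\le\tr\Lambda$ gives $\cE=\mathcal O(d^{5/4}/\sqrt n)$, against their $d^{9/4}/\sqrt n$.

\section{Bounds for general nonlinear statistics}\label{sec:nonlinear}

In this section $\xi_i=\xi_i(X_i)$ are arbitrary centred vectors in $\R^d$ with finite fourth moments and $\sum_i{\rm Cov}[\xi_i]=I$. A superscript $(i)$ indicates that $X_i$ has been replaced by $X_i'$.

\begin{theorem}\label{thm:nonlinear}
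Let $W=\sum_i\xi_i$ and let $D$ be any $\R^d$-valued measurable function of $X_1,\dots,X_n$. With $K_1$ as in \eqref{eq:K1},
\[
\dc(W+D,Z)\le C\bigl(K_1+\E|D|+\eta\bigr),\qquad\text{where }\ \eta^2=\sum_i\E|D^{(i)}-D|^2 .
\]
\end{theorem}

\begin{remark}\label{rem:nonlinear}
\textbf{(1)} The closest earlier result is Theorem~2.4 of \citet{CYZ}. Its bound is a constant times
\[
d^{1/4}\Bigl(\sum_i\E|\xi_i|^4\Bigr)^{1/2}+\E|D|+(1+\log d)\sum_i(\E|\xi_i|^4)^{1/4}(\E|D^{(i)}-D|^2)^{1/2},
\]
plus one further term. The first term is at least $K_1/4$. For symmetric statistics of i.i.d.\ data, the third is at least $\sqrt d\,(1+\log d)\,\eta$.

\textbf{(2)} For $D=0$, the bound $16.88(\sum_i\E|\xi_i|^4)^{1/2}$ of \citet{Zhilova} is sharper than ours. The two have the same order when the eigenvalues of $\Lambda$ are comparable. We do not know whether her quantity can replace $K_1$ for general $D$.
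\end{remark}

By the random swapping device of \citet{Zhilova}, we will deduce the theorem from the following case.

\begin{proposition}\label{prop:signs}
Let $v_1,\dots,v_m\in\R^d$ satisfy $\sum_iv_iv_i\tp=I$, let $\sigma$ be uniform on $\{-1,1\}^m$, and let $T=\sum_i\sigma_iv_i+D(\sigma)$. Denote by $\eta_i$ the change in $D$ when $\sigma_i$ is reversed. Suppose that $\epsilon>0$ and $\tau=\epsilon^2/\sqrt d$ satisfy
\[
\max_i|v_i|^2\le\tau,\qquad\Bigl|\sum_i|v_i|^2v_iv_i\tp\Bigr|\le\tau,\qquad\E|D|\le\epsilon,\qquad\sum_i\E|\eta_i|^2\le\epsilon^2 .
\]
Then $\dc(T,Z)\le C\epsilon$.
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

Put $\kappa=d^{1/4}$. We use three known facts about Gaussian measures. First, for convex $A$ and $A^{-s}=\{x:x+B_s\subset A\}$, the perimeter bound of \citet{Ball} gives
\begin{equation}\label{eq:ball}
\gamma(A\setminus A^{-s})\le C\kappa s ;
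\end{equation}
see Proposition~1.1 and Theorem~1.2 of \citet{Raic}. Second, by Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
d_{\rm TV}\bigl({\rm N}(0,\Sigma_1),{\rm N}(0,\Sigma_2)\bigr)\le C|\Sigma_1-\Sigma_2|\qquad\text{if }\Sigma_2\succeq I/4 .
\end{equation}
Third, for bounded $h$ let $h_t(x)=\E h(x+\sqrt t\,G)$. With ${\rm He}_k$ the Hermite tensors and $B$ any fixed $k$-tensor,
\begin{equation}\label{eq:hermite}
\nabla^kh_t(x)=t^{-k/2}\E[h(x+\sqrt t\,G){\rm He}_k(G)],\qquad\E\langle{\rm He}_k(G),B\rangle^2\le k!\,|B|^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:deriv}
|\nabla^kh_t(x)|^2\le k!\,t^{-k}\,\E h(x+\sqrt t\,G)^2 ,
\end{equation}
and the Taylor series of $h_t$ and its derivatives converge to them everywhere.

We also need two lemmas, which are proved in the Appendix. The first concerns a normalisation of half-spaces that balances translation against dilation, in the spirit of \citet{Nazarov}.

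\begin{lemma}\label{lem:shell}
Let $g(x)=\max_j(a_j\cdot x-b_j)$ be a finite maximum with $a_j\ne0$ and $|a_j|+|b_j|/\kappa=1$. Then $\Prob(|g(\sqrt{1+t}\,Z)|\le s)\le C\kappa s$ for all $s>0$ and $t\ge0$.
\end{lemma}

For the second, let $\cN=-\Delta+x\cdot\nabla$ on $L^2(\gamma)$ and $\cR=\nabla^2\cN^{-1}$, with $\cR1=0$. On the $k$th Hermite chaos, $\cN h=kh$ and $\|\nabla^2h\|_2^2=k(k-1)\|h\|_2^2$. Hence $\cR$ and its adjoint $\cR^*$, which maps matrix fields to scalar functions, are $L^2(\gamma)$-contractions.

\begin{lemma}\label{lem:weak}
For every $F\in L^2(\gamma;\R^{d\times d})$, we have $\int\min\{1,|\cR^*F|\}\,d\gamma\le2\|F\|_1^{2/3}$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:signs}}

Let $L\ge2$ be an absolute constant, to be fixed at the end. No constant $C$ before that point depends on $L$. We may assume that $L^2\epsilon\le1$. Write
\[
\delta=\dc(T,Z),\qquad Y_t=T+\sqrt t\,G,\qquad\cS(f)=\E[\Delta f(T)-T\cdot\nabla f(T)],
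\]
and note that $\kappa\sqrt\tau=\epsilon$. As in the recursive arguments of \citet{Gotze} and \citet{Bentkus}, we bound $\delta$ by a small multiple of itself plus the desired error.

\medskip
\noindent\textbf{Step 1: An approximate Stein identity.} Put $\zeta_i=-2\sigma_iv_i$ and $\Gamma=-\frac14\sum_i\zeta_i\otimes\eta_i$. We claim that $\E|\Gamma|^2\le\epsilon^2$ and that, for Borel $h:\R^d\to[0,1]$ and $t\ge\tau$,
\begin{equation}\label{eq:stein}
\bigl|\cS(h_t)-\E\langle\Gamma,\nabla^2h_t(T)\rangle\bigr|\le Ce_\vartheta(t),\qquad
e_\vartheta(t)=\frac\epsilon{t^{1/2}}+\frac{\epsilon\sqrt\tau}{t^{3/2}}+\frac{\vartheta\tau}{t^2}.
\end{equation}
Here $\vartheta=1$ in general, and we may take $\vartheta=\delta$ if the superlevel sets of $h$ are convex. For later use, note that
\begin{equation}\label{eq:integral}
\int_y^\infty\frac{e_\vartheta(t)}{1+t}\,dt\le C\epsilon+\frac{\vartheta\tau}y\qquad(y\ge\tau).
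\end{equation}

Let $f=h_t$. Reversing $\sigma_i$ preserves the law of $\sigma$, so
\[
\E[T\cdot\nabla f(T)]=\E[D\cdot\nabla f(T)]+\frac14\sum_i\E\bigl[\zeta_i\cdot\{\nabla f(T+\zeta_i+\eta_i)-\nabla f(T)\}\bigr].
\]
By \eqref{eq:deriv}, the first term is at most $\epsilon t^{-1/2}$ in absolute value. In the sum we expand to first order in $\eta_i$. Since $|\zeta_i|\le2\sqrt\tau$, the total error is at most $C\epsilon^2\sqrt\tau\,t^{-3/2}$. We then expand to all orders in $\zeta_i$, following \citet{Bonis}. The sum becomes
\begin{equation}\label{eq:series}
\frac14\sum_{k\ge2}\E\Bigl\langle\frac{\mathsf A_k}{(k-1)!}+\frac{\mathsf B_k}{(k-2)!},\nabla^kf(T)\Bigr\rangle,\qquad
\mathsf A_k=\sum_i\zeta_i^{\otimes k},\quad\mathsf B_k=\sum_i\zeta_i^{\otimes(k-1)}\otimes\eta_i .
\end{equation}
The term $k=2$ equals $\E\Delta f(T)-\E\langle\Gamma,\nabla^2f(T)\rangle$.

The Gram matrix of the $v_i$ is an orthogonal projection, so $|\sum_iv_i\otimes y_i|^2\le\sum_i|y_i|^2$ for any tensors $y_i$. Hence $\E|\mathsf B_k|^2\le4^k\tau^{k-2}\epsilon^2$, which includes the claim about $\Gamma$. Taking the trace in the second hypothesis gives $\sum_i|v_i|^4\le\sqrt d\,\tau=\epsilon^2$. Thus, for odd $k$,
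\[
\E|\mathsf A_k|^2=4^k\sum_i|v_i|^{2k}\le4^k\tau^{k-2}\epsilon^2 .
\]
Now use \eqref{eq:deriv}, $\tau\le t$ and $\sum_k2^k\sqrt{k!}/(k-2)!<\infty$. The $\mathsf B_k$ with $k\ge3$ and the odd $\mathsf A_k$ then contribute at most $C\epsilon\sqrt\tau\,t^{-3/2}$ to \eqref{eq:series}.

For even $k\ge4$, the tensor $\mathsf A_k$ is deterministic and
\[
|\mathsf A_k|^2=4^k\sum_{i,j}(v_i\cdot v_j)^k\le4^k\tau^{k-4}\sum_{i,j}|v_i|^2|v_j|^2(v_i\cdot v_j)^2\le4^k\tau^{k-2}.
\]
These terms contribute at most $C\tau/t^2$. If $h$ has convex superlevel sets, then $|\E h(T+y)-\E h(Z+y)|\le\delta$ for every $y\in\R^d$. Since $\E\nabla^kf(Z)=\nabla^kh_{1+t}(0)$, \eqref{eq:hermite} gives
\[
|\E\nabla^kf(T)|\le\sqrt{k!}\,\bigl\{\delta t^{-k/2}+(1+t)^{-k/2}\bigr\}.
\]
The contribution is then at most $C\delta\tau/t^2+C\tau/(1+t)^2$. As $\tau/(1+t)^2\le\epsilon t^{-1/2}$, this proves \eqref{eq:stein}.

\medskip
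\noindent\textbf{Step 2: Total variation after adding noise.} Let $t_*=\tau/\epsilon=\epsilon/\sqrt d$ and $Y=Y_{t_*}/\sqrt{1+t_*}$. We show that
\begin{equation}\label{eq:tv}
\nu:=d_{\rm TV}(Y,Z)\le C\epsilon .
\end{equation}
The vector $T$ takes finitely many values, so $Y$ has a bounded density $\rho$ with respect to $\gamma$. Let $P_u=e^{-u\cN}$ be the Ornstein--Uhlenbeck semigroup, and let $e^{2u_*}=1+t_*$. For Borel $h:\R^d\to[0,1]$,
\[
\int h(\rho-1)\,d\gamma=-\int_{u_*}^\infty\cS(P_uh)\,du,\qquad
\int_{u_*}^\infty\nabla^2P_uh\,du=e^{-2u_*}P_{u_*}\cR h .
\]
The second identity is immediate on each Hermite chaos. It extends to all $h$ because both sides, at a fixed point, are continuous functionals on $L^2(\gamma)$.

With $1+t=e^{2u}$ we have $P_uh=\tilde h_t$ for $\tilde h(x)=h(e^{-u}x)$, and $du=dt/(2+2t)$. Apply \eqref{eq:stein} and \eqref{eq:integral} with $\vartheta=1$, and take the supremum over $h$. This yields
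\[
\|\rho-1+\cR^*F\|_1\le C\epsilon,\qquad\text{where }F(y)=e^{-2u_*}\E[\Gamma\,|\,Y=y]\,\rho(y).
\]
Split $F=F_1+F_2$ with $F_1=F\ind_{\{\rho\le2\}}$. Then $\|F_1\|_2^2\le2\epsilon^2$. Also $\Prob(\rho(Y)>2)\le2\int(\rho-1)_+d\gamma=2\nu$, so $\|F_2\|_1\le\epsilon\sqrt{2\nu}$ by Cauchy--Schwarz. Since $\rho\ge0$,
\[
(1-\rho)_+\le|\rho-1+\cR^*F|+|\cR^*F_1|+\min\{1,|\cR^*F_2|\}.
\]
Integrating and using Lemma~\ref{lem:weak} gives $\nu\le C\epsilon+2(2\epsilon^2\nu)^{1/3}$, which implies \eqref{eq:tv}.

\medskip
\noindent\textbf{Step 3: Test functions adapted to a convex set.} A closed convex set is a decreasing limit of polyhedra. An open convex set is an increasing limit of closed convex sets, and the boundary of a convex set is $\gamma$-null. It therefore suffices to consider a finite intersection $A$ of closed half-spaces. Write $A=\{g\le0\}$ with $g$ as in Lemma~\ref{lem:shell}. The function $g$ is convex and $1$-Lipschitz, and $|x\cdot\nabla g(x)|\le|g(x)|+\kappa$ almost everywhere.

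Each set $\{|g|\le y\}$ is a difference of nested convex sets. Conditioning on $G$ and using Lemma~\ref{lem:shell}, we get $\Prob(|g(Y_t)|\le y)\le2\delta+C\kappa y$. Hence
\begin{equation}\label{eq:q}
q(s):=\sup_{t\ge0}\E e^{-|g(Y_t)|/s}\le\min\{1,\,2\delta+C\kappa s\}.
\end{equation}
Fix a smooth function $\psi$ which equals $1$ on $(-\infty,1]$, equals $0$ on $[9,\infty)$, and is strictly decreasing in between. Let $\varphi$ be either $\psi$ or $\psi(\cdot+9)$, and let $h=\varphi(g/s)$. The superlevel sets of $h$ are convex, and almost everywhere
\[
|\nabla h|\le Cs^{-1}e^{-|g|/s},\qquad|x\cdot\nabla h(x)|\le C(1+\kappa/s)e^{-|g(x)|/s}.
\]
We need two estimates for such $h$.

The first concerns the dependence on $t$. Gaussian integration by parts gives $\E[Y_t\cdot\nabla h(Y_t)]=\E[T\cdot\nabla h_t(T)+t\Delta h_t(T)]$, so
\[
\frac d{dt}\E h(Y_t)=\frac12\E\Delta h_t(T)=\frac{\cS(h_t)+\E[Y_t\cdot\nabla h(Y_t)]}{2(1+t)} .
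\]
Applying \eqref{eq:deriv} with $k=1$ to each partial derivative of $h$ gives $\E|\nabla^2h_t(T)|^2\le Cq(s)/(ts^2)$. By \eqref{eq:stein}, for $\tau\le y\le z$,
\begin{equation}\label{eq:flow}
|\E h(Y_y)-\E h(Y_z)|\le C\Bigl\{\int_y^z\frac{e_\delta(t)}{1+t}\,dt+\frac{\epsilon\sqrt{z\,q(s)}}s+z\Bigl(1+\frac\kappa s\Bigr)q(s)\Bigr\}.
\end{equation}

The second compares $h_t$ with $\varphi(g_t/s)$, where $g_t(x)=\E g(x+\sqrt t\,G)$ and $t\le s^2$. The variable $V=g(x+\sqrt t\,G)-g_t(x)$ is centred. By the Gaussian Poincar\'e and concentration inequalities, $\E V^2\le t$ and $\Prob(|V|>y)\le2e^{-y^2/(2t)}$. Since $|\varphi''(y)|\le Ce^{-|y|}$, Taylor's formula gives
\[
|h_t(x)-\varphi(g_t(x)/s)|\le Cs^{-2}e^{-|g_t(x)|/s}\,\E[V^2e^{|V|/s}]\le Cts^{-2}e^{-|g_t(x)|/s}.
\]
By Jensen's inequality, $\E e^{-|g(x+\sqrt tG)|/s}\ge e^{-|g_t(x)|/s-1}$. Therefore
\begin{equation}\label{eq:fluct}
|\E h(Y_t)-\E\varphi(g_t(T)/s)|\le Cts^{-2}q(s)\qquad(t\le s^2).
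\end{equation}

\medskip
\noindent\textbf{Step 4: Bracketing the indicator.} Let $J\ge0$ be the least integer with $4^J\ge\sqrt d$, and set
\[
t_k=4^kL^2\tau,\qquad s_k=8^kL^2\sqrt\tau,\qquad\mu_k=g_{t_k},\qquad\chi_k=\psi(\mu_k/s_k)-\psi(\mu_{k+1}/s_k).
\]
By Jensen's inequality $g\le\mu_0\le\mu_1\le\cdots$, so $\chi_k\ge0$ everywhere. We claim that
\begin{equation}\label{eq:bracket}
\psi(\mu_0/s_0+9)\le\ind_A\le\psi(\mu_0/s_0)+C\sum_{0\le k<J}\chi_k .
\end{equation}
The left inequality follows from $\mu_0\ge g$. For the right one, only $x\in A$ with $\mu_0(x)>s_0$ needs attention. Since $g(x)\le0$, convexity gives $2g(x+y)\le g(x+2y)$ for all $y\in\R^d$, and so $2\mu_k(x)\le\mu_{k+1}(x)$. Also $\mu_J(x)\le\sqrt{t_Jd}\le s_J$. Let $k<J$ be the largest index with $\mu_k(x)>s_k$. Then
\[
2s_k<2\mu_k(x)\le\mu_{k+1}(x)\le8s_k .
\]
Thus $\chi_k(x)\ge\min_{1\le z\le4}\{\psi(z)-\psi(2z)\}>0$, which proves \eqref{eq:bracket}.

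\medskip
\noindent\textbf{Step 5: Upper bound for $\delta$.} First take $h=\varphi(g/s_0)$. We have $t_0\le t_*$ and $s_0\le\kappa$, as well as
\[
\frac\tau{t_0}=\frac{t_0}{s_0^2}=\frac{t_*\kappa}{s_0}=\frac1{L^2},\qquad\frac{\epsilon\sqrt{t_*}}{s_0}=\frac{\sqrt\epsilon}{L^2},\qquad q(s_0)\le2\delta+CL^2\epsilon .
\]
So \eqref{eq:fluct} at $t_0$, \eqref{eq:flow} on $[t_0,t_*]$ and \eqref{eq:integral} give
\[
|\E\varphi(\mu_0(T)/s_0)-\E h(Y_{t_*})|\le C(\epsilon+\delta/L^2).
\]
By \eqref{eq:tv} and \eqref{eq:pinsker}, $|\E h(Y_{t_*})-\E h(Z)|\le C(\epsilon+t_*\sqrt d)\le C\epsilon$. By Lemma~\ref{lem:shell}, $|\E h(Z)-\gamma(A)|\le\Prob(|g(Z)|\le9s_0)\le CL^2\epsilon$. Hence, for both choices of $\varphi$,
\begin{equation}\label{eq:base}
|\E\varphi(\mu_0(T)/s_0)-\gamma(A)|\le C(L^2\epsilon+\delta/L^2).
\end{equation}

Next take $h=\psi(g/s_k)$. We have
\[
t_{k+1}/s_k^2=4\cdot16^{-k}L^{-2}\le1,\qquad t_{k+1}\kappa/s_k=4\cdot2^{-k}\epsilon,\qquad\kappa s_k=8^kL^2\epsilon .
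\]
Apply \eqref{eq:fluct} at $t_k$ and $t_{k+1}$, using $q(s_k)\le2\delta+C\kappa s_k$ from \eqref{eq:q}. Apply \eqref{eq:flow} between these times, using $q(s_k)\le1$. The result is
\[
\E\chi_k(T)\le C\Bigl\{\int_{t_k}^{t_{k+1}}\frac{e_\delta(t)}{1+t}\,dt+2^{-k}\Bigl(\epsilon+\frac\delta{L^2}\Bigr)+t_{k+1}\Bigr\}.
\]
Since $\sum_{k<J}t_{k+1}\le2t_J\le8L^2\epsilon^2\le8\epsilon$, it follows from \eqref{eq:integral} that $\sum_{k<J}\E\chi_k(T)\le C(\epsilon+\delta/L^2)$.

Combine this with \eqref{eq:bracket} and \eqref{eq:base}, and take the supremum over $A$. We obtain $\delta\le C_0(L^2\epsilon+\delta/L^2)$ with $C_0$ absolute. The choice $L^2=\max\{4,2C_0\}$ completes the proof.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:nonlinear}}

We may assume that $K_1\le1$. Put $\lambda=|\Lambda|>0$.

\medskip
\noindent\textbf{Step 1: Reduction to signs.} Take two independent copies $(X_i^+)$ and $(X_i^-)$ of the sample, and independent uniform signs $\sigma_i$. Then $X_i=X_i^{\sigma_i}$ and $X_i'=X_i^{-\sigma_i}$ again form two independent copies. Define
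\[
w_i=\tfrac12\{\xi_i(X_i^+)-\xi_i(X_i^-)\},\quad\mathcal I=\{i:|w_i|^2\le\lambda\},\quad\Sigma=\sum_{i\in\mathcal I}w_iw_i\tp,\quad\hat\Lambda=\sum_{i\in\mathcal I}|w_i|^2w_iw_i\tp .
\]
We have $\sum_i\E w_iw_i\tp=I/2$ and $\sum_i\E|w_i|^2w_iw_i\tp=\Lambda/16$. Hence $\bar\Sigma=\E\Sigma$ satisfies $7I/16\preceq\bar\Sigma\preceq I/2$, and $|\E\hat\Lambda|\le\lambda$. By independence and \eqref{eq:K1bounds},
\[
\E|\Sigma-\bar\Sigma|^2\le K_1^2,\qquad\E|\hat\Lambda-\E\hat\Lambda|^2\le\lambda^2K_1^2 .
\]
So $\E|\hat\Lambda|\le2\lambda$, and $\Sigma\succeq I/4$ except with probability at most $CK_1$.

Let $\mathcal G$ be generated by all the $X_i^\pm$ and $\sigma_i\ind_{\{i\notin\mathcal I\}}$. Put $S_i=\E[\xi_i|\mathcal G]$ and $S=\sum_iS_i$, so that $W=S+\sum_{i\in\mathcal I}\sigma_iw_i$. On the event $\{\Sigma\succeq I/4\}$, apply Proposition~\ref{prop:signs} conditionally on $\mathcal G$, with vectors $v_i=\Sigma^{-1/2}w_i$, $i\in\mathcal I$, and remainder $\Sigma^{-1/2}D$. Reversing $\sigma_i$ replaces $X_i$ by $X_i'$, so the hypotheses hold with
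\[
\epsilon=4\kappa(\lambda+|\hat\Lambda|)^{1/2}+2\E[|D|\,|\,\mathcal G]+2\Bigl(\sum_i\E[|D^{(i)}-D|^2\,|\,\mathcal G]\Bigr)^{1/2}.
\]
Taking expectations, and replacing $\Sigma$ by $\bar\Sigma$ through \eqref{eq:pinsker}, we get
\[
\dc(W+D,S+\bar\Sigma^{1/2}Z)\le C(K_1+\E|D|+\eta).
\]

\medskip
\noindent\textbf{Step 2: The smoothed sum.} It remains to show that $\dc(S+\bar\Sigma^{1/2}Z,Z)\le CK_1$. We use the symmetry argument of \citet{FK}. The $S_i$ are independent and centred, ${\rm Cov}[S]=V:=I-\bar\Sigma$, and $\sum_i\E|S_i|^4\le K_1^2$. For a Borel set $A$, let $f_0(x)=\Prob(x+\bar\Sigma^{1/2}Z\in A)$. By \eqref{eq:deriv} with $t=1/4$, we have $|\nabla^kf_0|\le C$ for $1\le k\le4$. The same bounds hold for
\[
f(x)=\int_0^1\bigl\{\E f_0(ux+\sqrt{1-u^2}\,V^{1/2}G)-\gamma(A)\bigr\}\frac{du}u ,
\]
which solves $x\cdot\nabla f-\langle V,\nabla^2f\rangle=f_0-\gamma(A)$. Let $y_i=S_i'-S_i$. Then
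\begin{align*}
\E[S\cdot\nabla f(S)]&=\frac12\sum_i\E\bigl[y_i\cdot\{\nabla f(S+y_i)-\nabla f(S)\}\bigr]\\
&=\E\Bigl\langle\frac12\sum_iy_iy_i\tp,\nabla^2f(S)\Bigr\rangle+\mathcal O\Bigl(\sum_i\E|y_i|^4\Bigr).
\end{align*}
The first equality is exchangeability. The second is the trapezoidal rule, whose two endpoint terms have equal expectations. Since $\sum_i\E|y_i|^4\le16K_1^2$ and $\E|\frac12\sum_iy_iy_i\tp-V|\le2K_1$, we conclude that $|\E f_0(S)-\gamma(A)|\le CK_1$.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $\cE\le1$. By Theorem~\ref{thm:nonlinear}, it suffices to construct $D$ such that
\begin{equation}\label{eq:goal}
\E|D|+\eta\le C\cE,\qquad\Prob(T_n\ne W+D)\le C\cE+p_n .
\end{equation}
Put $H_i=\nabla^2\ell_i(0)-\E\nabla^2\ell_i(0)$ and $H=\sum_iH_i=\nabla^2\ell(0)+I$, and let
\[
R(u)=\nabla\ell(u)-W-\nabla^2\ell(0)u,\qquad\Xi=\min\{1,M(|W|+3)\}.
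\]
The likelihood equation reads $u=W+Hu+R(u)$. From (C3), and from $\E|W|^4\le3d^2+K_1^2$, we get
\begin{equation}\label{eq:moments}
\sum_i\E|H_iv|^2\le\frac{K_2^2|v|^2}d,\qquad\E|H|^2=\sum_i\E|H_i|^2\le\sum_i\E\tr Q_i\le K_2^2,\qquad d\,\E\Xi^2\le CK_3^2 .
\end{equation}

\medskip
\noindent\textbf{Step 1: Definition of $D$.} Let $\pi_s$ be the projection onto $B_s$, and set
\[
N=\|H\|+\sup_{B_r}\|\nabla R\|,\qquad\omega=\min\{1,1/(2N)\},\qquad\Psi(u)=\omega\,\pi_1\bigl(Hu+R(\pi_ru)\bigr).
\]
The map $\Psi$ is $\frac12$-Lipschitz on $\R^d$, with $|\Psi|\le1$ and $\Psi(0)=0$. Define $D$ as the unique solution of $D=\Psi(W+D)$. It is measurable, being a limit of iterates, and $|D|\le1$. By (C4),
\begin{equation}\label{eq:lip}
|\Psi(u)-\Psi(v)|\le\omega|H(u-v)|+\Xi|u-v|\qquad\text{if }|u|,|v|\le|W|+3 .
\end{equation}

\medskip
\noindent\textbf{Step 2: Upper bound for $\E|D|$.} The contraction property and \eqref{eq:lip} give
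\[
|D|\le2|\Psi(W)|\le2\min\{1,|HW|\}+2\Xi|W| ,
\]
and $\E[\Xi|W|]\le CK_3$ by \eqref{eq:moments}. In $HW=\sum_{i,j}H_i\xi_j$, off-diagonal terms with different unordered pairs of indices are orthogonal. Their sum therefore has second moment at most $2\sum_{i\ne j}\E|H_i\xi_j|^2\le2K_2^2$.

Outside an event of probability at most $K_1^2$, the diagonal sum equals $\sum_iH_i\xi_i\ind_{\{|\xi_i|\le1\}}$. The total variance of this vector is at most $K_2^2$. The component of its mean along a unit vector $v$ is at most $(\sum_i\E|H_iv|^2)^{1/2}\sqrt d\le K_2$. Hence $\E|D|\le C\cE$.

\medskip
\noindent\textbf{Step 3: Upper bound for $\eta$.} Let $\zeta_i=\xi_i'-\xi_i$ and $U_i=W+\zeta_i+D^{(i)}$. Since $D^{(i)}=\Psi^{(i)}(U_i)$ and $\Psi$ is $\frac12$-Lipschitz,
\begin{equation}\label{eq:split}
\tfrac12|D^{(i)}-D|\le|\Psi^{(i)}(U_i)-\Psi(U_i)|+|\Psi(W+D+\zeta_i)-\Psi(W+D)| .
\end{equation}
As $|D^{(i)}-D|\le2$, the events $\{\max(|\xi_i|,|\xi_i'|)>1\}$ contribute at most $8K_1^2$ to $\eta^2$. We bound \eqref{eq:split} off these events.

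For the first term, observe that
\[
Hu+R(\pi_ru)=u+\sum_j\bigl\{\nabla^2\ell_j(0)(u-\pi_ru)+\nabla\ell_j(\pi_ru)-\nabla\ell_j(0)\bigr\}.
\]
Because $\pi_ru$ lies on the segment from $0$ to $u$, (C3) bounds the norm of the $j$th summand by $|Q_j^{1/2}u|$. With $q_i=\|Q_i\|^{1/2}+\|Q_i'\|^{1/2}$, we also have $|\omega^{(i)}-\omega|\le2|N^{(i)}-N|\le6q_i$. Since $|U_i-(W-\xi_i)|\le2$, the first term of \eqref{eq:split} is at most
\[
8q_i+|Q_i^{1/2}(W-\xi_i)|+|(Q_i')^{1/2}(W-\xi_i)| .
\]
The vector $W-\xi_i$ is centred, is independent of $(Q_i,Q_i')$, and has covariance at most $I$. So this expression has second moment at most $C\E\tr Q_i$, and these moments sum to at most $CK_2^2$.

By \eqref{eq:lip}, the second term of \eqref{eq:split} is at most $\omega|H\zeta_i|+\Xi|\zeta_i|$. Using $\omega\|H\|\le1$ and $\omega,\Xi\le1$, we have
\[
\sum_i\omega^2|H\zeta_i|^2\le2|H|^2+|H|\Bigl|\sum_i\zeta_i\zeta_i\tp-2I\Bigr|,\qquad
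\Xi^2\sum_i|\zeta_i|^2\le2d\,\Xi^2+\Xi\Bigl|\sum_i|\zeta_i|^2-2d\Bigr| .
\]
Both centred sums have second moment at most $K_1^2$. The Cauchy--Schwarz inequality and \eqref{eq:moments} now give $\eta^2\le C\cE^2$.

\medskip
\noindent\textbf{Step 4: Identification with the MLE.} Consider the event $\{N\le\frac12,\ |W|+1<r,\ |D|<1\}$. Since $N\le|H|+rM$, its complement has probability at most
\[
8K_2^2+8r^2\E M^2+4d/r^2+\E|D|\le C\cE .
\]
On this event $\omega=1$ and neither projection is active at $W+D$. Thus $W+D$ lies in the interior of $B_r$ and solves the likelihood equation. Moreover, $\nabla^2\ell=-I+H+\nabla R\preceq-I/2$ on $B_r$. So $W+D$ is a strict local maximiser of $\ell$, and it is the only stationary point in $B_r$. In either case of the definition of $p_n$, the second part of \eqref{eq:goal} follows.\hfill$\blacksquare$

\section*{Appendix: Proofs of Lemmas \ref{lem:shell} and \ref{lem:weak}}

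\noindent\emph{Proof of} \textbf{Lemma~\ref{lem:shell}.} We may assume that $\kappa s\le1/2$. Group the indices by the sign of $b_j$. This writes $g$ as the maximum of at most two functions of the same form, and $|g|\le s$ implies the same inequality for one of them. So we may assume that the $b_j$ share a sign. Let $\alpha$ have this sign and absolute value $s/\kappa\le1/2$, and let $A=\{g\le0\}$. The normalisation gives
\[
\{g\le\pm s\}=\{x:a_j\cdot x\le(1\pm\alpha)b_j\pm s|a_j|\text{ for all }j\}.
\]
Therefore $\{g\le s\}^{-s}=(1+\alpha)A$ and $((1-\alpha)A)^{-s}=\{g\le-s\}$. Under the law of $\sqrt{1+t}\,Z$, each of these two erosions removes mass at most $C\kappa s$, by \eqref{eq:ball}. By \eqref{eq:pinsker} and scaling, the masses of $(1+\alpha)A$ and $(1-\alpha)A$ differ by at most $C|\alpha|\sqrt d=C\kappa s$. Finally, $\{g=-s\}$ is a null set.\hfill$\blacksquare$

\medskip
\noindent\emph{Proof of} \textbf{Lemma~\ref{lem:weak}.} We apply the obstacle method of \citet{OSS} to matrix fields. For related work in Gaussian space, see \citet{GM} and \citet{CCLZ}.

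Let $\cN$ act entrywise, and fix $\lambda>0$. The continuous convex functional
\[
\mu\mapsto\int\langle F-\mu,(\cN+2)^{-1}(F-\mu)\rangle\,d\gamma
\]
attains its minimum on the weakly compact convex set $\{|\mu|\le\lambda\text{ a.e.}\}\subset L^2(\gamma;\R^{d\times d})$. Let $\mu$ be a minimiser, and put $U=(\cN+2)^{-1}(F-\mu)$ and $\Omega=\{U\ne0\}$. The first-order condition is $\int\langle U,\tilde\mu-\mu\rangle\,d\gamma\le0$ for every admissible $\tilde\mu$. Hence $\mu=\lambda U/|U|$ almost everywhere on $\Omega$.

For $\alpha>0$ let $V=U/\sqrt{|U|^2+\alpha}$. This is the gradient of a smooth convex function evaluated at $U$, so $\langle\nabla U,\nabla V\rangle\ge0$, and
\[
\int\langle F-\mu,V\rangle\,d\gamma=\int\bigl(\langle\nabla U,\nabla V\rangle+2\langle U,V\rangle\bigr)d\gamma\ge0 .
\]
Letting $\alpha\downarrow0$ gives $\lambda\gamma(\Omega)\le\int_\Omega|F|\,d\gamma$.

The field $U$ belongs to the domain of $\cN$, hence to $W^{2,2}_{\rm loc}$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Applying this twice shows that $U$, $\nabla U$ and $\nabla^2U$ vanish almost everywhere off $\Omega$. In particular $\mu=F$ there, so
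\[
\|\mu\|_1\le\|F\|_1\qquad\text{and}\qquad\|\mu\|_2^2\le\lambda\|F\|_1 .
\]
For $h\in C_c^\infty$ we have $\cR h=(\cN+2)^{-1}\nabla^2h$. Integration by parts therefore gives
\[
\cR^*(F-\mu)=\sum_{j,k}(x_j-\partial_j)(x_k-\partial_k)U_{jk},
\]
which also vanishes almost everywhere off $\Omega$. It follows that
\[
\int\min\{1,|\cR^*F|\}\,d\gamma\le\gamma(\Omega)+\|\cR^*\mu\|_2\le\frac{\|F\|_1}\lambda+\sqrt{\lambda\|F\|_1}.
\]
For $F\ne0$, the choice $\lambda=\|F\|_1^{1/3}$ gives the result.\hfill$\blacksquare$

\end{document}
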